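\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\per}{per}
\begin{document}
\begin{center}
{\bf Finite-gap tau functions of the Kupershmidt super-KdV equation:\\ closed form, completeness and density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Hirota bilinear system of the Kupershmidt super-KdV (Kuper-KdV) equation is solved over an arbitrary KdV background, for any number of fermionic modes. Over a hyperelliptic curve of any genus the tau functions are finite sums of Riemann theta functions with explicit coefficients. It is proved that one odd parameter per branch point produces all finite-gap solutions with nonsingular spectral curve. As an application, these solutions are shown to be dense among all real smooth periodic solutions, for both periodic and antiperiodic fermions.
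\end{abstract}

\section{Introduction}
The periodic theory of KdV rests on three facts. Finite-gap solutions have a theta-functional form, this form exhausts the stationary solutions of the hierarchy with nonsingular spectral curve, and every real periodic solution is a limit of finite-gap ones \cite{DMN,GH,KP}. It is natural to ask for the same three facts for the fermionic extension of KdV due to Kupershmidt \cite{Ku}.

The explicit results on this equation mostly concern solitons. Kulish and Zeitlin \cite{KZ} treated the inverse scattering problem for a Grassmann algebra with one generator. Babalic and Carstea \cite{BC} found a bilinear form and solutions with one, two and three supersolitons. B\"acklund--Darboux transformations, a superposition formula and particular solutions were obtained by Xue and Liu \cite{XL} and by Xue, Wang and Liu \cite{XWL}. For the supersymmetric KdV equations, which are different systems, quasi-periodic waves were studied in \cite{HF}. Finite-gap solutions of super-KdV equations already appear in the title of the paper of Holod and Pakuliak \cite{HP}. We have not had access to its text, and we claim no priority for the mere existence of such solutions.

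In this paper we establish all three facts for Kuper-KdV, with any finite number of Grassmann generators. We first solve the bilinear system of \cite{BC} for $N$ modes over any KdV solution (Theorem 1). The zero background gives the $N$-supersolitons. We then compute every coefficient of the expansion in the odd parameters (Theorem 2), which yields theta-functional solutions in every genus. The main results are that these solutions are complete (Theorem 3) and dense in the periodic problem (Theorem 4). To our knowledge Theorems 2--4 are new.

The tools behind Theorem 1 are known in the commuting setting. They are the Gram determinant of the binary Darboux transformation \cite{MS}, the Cauchy matrix calculus \cite{NAH}, and a low-rank commutator condition of Calogero--Moser type. A bosonic analogue of Kuper-KdV is the constrained CKP system of \cite{Lo}, for which determinant solutions over the zero background are given in \cite{CCW}.

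\section{Kuper-KdV type equations}
Functions take values in a finitely generated Grassmann algebra, which is complex except in Section 4. We write $f^{[d]}$ for the part of degree $d$ and call $f^{[0]}$ the body. Analytic maps are extended to even arguments by their terminating Taylor series. This extension preserves compositions and analytic identities.

Consider an even field $u$ and $m$ odd fields $\xi=(\xi^1,\dots,\xi^m)$ obeying
\be\label{kk}
u_t-6uu_x+u_{xxx}+12\,\xi\cdot\xi_{xx}=0,\qquad
\xi_t+4\xi_{xxx}-6u\xi_x-3u_x\xi=0,
\ee
where $\xi\cdot\xi_{xx}=\sum_\alpha\xi^\alpha\xi^\alpha_{xx}$. For $m=1$ this is Kuper-KdV. For $m=2$ it is the Holod--Pakuliak system for the fermions $\xi^1+i\xi^2$ and $-\xi^1+i\xi^2$. With
$$u=-2(\log F)_{xx},\qquad \xi=G/F,\qquad \xi_{xx}-u\xi=K/F,$$
the bilinear form of \cite{BC} reads
\be\label{bil}
\begin{gathered}
(D_tD_x+D_x^4)F\cdot F+6\sum_\alpha D_xG^\alpha\cdot G^\alpha=0,\\
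(D_t+D_x^3)G^\alpha\cdot F+3D_xK^\alpha\cdot F=0,\qquad D_x^2G^\alpha\cdot F=K^\alpha F.
\end{gathered}
\ee
Where $F$ is invertible, the second line is equivalent to the equation for $\xi$ and the definition of $K$. The first line is the integrated equation for $u$,
\be\label{int}
(\log F)_{xt}+(\log F)_{xxxx}+6\big((\log F)_{xx}\big)^2=6\,\xi\cdot\xi_x .
\ee

\subsection{Tau functions over an arbitrary KdV background}
Let $\tau$ be even with $(D_tD_x+D_x^4)\tau\cdot\tau=0$, so that $v=-2(\log\tau)_{xx}$ solves KdV. Let $\Lambda={\rm diag}(\lambda_1,\dots,\lambda_N)$ have even constant entries with distinct bodies. Take a column $\psi=(\psi_1,\dots,\psi_N)^T$ of even solutions of
\be\label{lin}
\psi_{xx}-v\psi=\Lambda\psi,\qquad \psi_t=-4\psi_{xxx}+6v\psi_x+3v_x\psi .
\ee
Let $\Omega$ be a symmetric solution of the compatible equations
\be\label{om}
\Omega_x=\psi\psi^T,\qquad
\Omega_t=-4(\psi_{xx}\psi^T-\psi_x\psi_x^T+\psi\psi_{xx}^T)+6v\psi\psi^T .
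\ee
For $i\ne j$ we choose $\Omega_{ij}=(\psi_{i,x}\psi_j-\psi_i\psi_{j,x})/(\lambda_i-\lambda_j)$, which satisfies (\ref{om}) by (\ref{lin}).

Each mode also carries odd constants $\zeta_i=(\zeta_i^1,\dots,\zeta_i^m)$. Put
$$A_{ij}=\frac{\zeta_i\cdot\zeta_j}{\lambda_i-\lambda_j}\quad(i\neq j),\qquad M=1+A\Omega,$$
where the $A_{ii}$ are arbitrary even constants. The matrix $A$ is symmetric, because the $\zeta$'s anticommute. Writing $\zeta^\alpha$ for the column $(\zeta_i^\alpha)$, we have
\be\label{com}
\Lambda\Omega-\Omega\Lambda=\psi_x\psi^T-\psi\psi_x^T,\qquad
\Lambda A-A\Lambda=\sum_\alpha\zeta^\alpha(\zeta^\alpha)^T .
\ee

\noindent{\bf Theorem 1.} {\it For all $N$ and $m$, the functions
\be\label{det}
F=\tau\det M,\qquad G^\alpha=\tau\,\psi^T\adj(M)\,\zeta^\alpha
\ee
give a solution of (\ref{bil}) wherever $F$ is invertible. For $m=1$ the auxiliary function is $K=\tau\,\psi^T\adj(M)\Lambda\zeta$.}

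\medskip\noindent{\bf Proof:}
Write $M^{-T}=(1+\Omega A)^{-1}$. The matrix $R=M^{-1}A=AM^{-T}$ is symmetric, and $1-R\Omega=M^{-1}$. Set
$$\varphi_k=M^{-T}\p_x^k\psi,\qquad s_{jk}=(\p_x^j\psi)^TR\,\p_x^k\psi,$$
and abbreviate $\varphi=\varphi_0$, $w=s_{00}$, $a=s_{01}$, $b=s_{02}$, $c=s_{11}$. Then
$$w=(\log\det M)_x,\qquad u=v-2w_x,\qquad \xi^\alpha=\varphi^T\zeta^\alpha .$$
From $\Omega_x=\psi\psi^T$ we get the rules
$$\p_x\varphi_k=\varphi_{k+1}-s_{0k}\varphi,\qquad \p_xs_{jk}=s_{j+1,k}+s_{j,k+1}-s_{j0}s_{0k}.$$
They give
\begin{align*}
w_x&=2a-w^2,\qquad w_{xx}=2b+2c-6wa+2w^3,\\
w_{xxx}&=6s_{12}+2s_{03}-8wb-6wc-14a^2+24w^2a-6w^4,\\
\varphi_x&=\varphi_1-w\varphi,\qquad \varphi_{xx}=\varphi_2-w\varphi_1+(2w^2-3a)\varphi,\\
\varphi_{xxx}&=\varphi_3-w\varphi_2+(3w^2-5a)\varphi_1+(15wa-6w^3-4b-3c)\varphi .
\end{align*}
The time equations in (\ref{lin}) and (\ref{om}) give
\begin{align*}
\varphi_t&=-4\varphi_3+4(w\varphi_2-a\varphi_1+b\varphi)+6v\varphi_x+3v_x\varphi,\\
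w_t&=-8s_{03}+8wb-4a^2+6vw_x+6v_xw .
\end{align*}
Hence $\varphi_t+4\varphi_{xxx}-6v\varphi_x-3v_x\varphi=-12w_x\varphi_x-6w_{xx}\varphi$. Contracting with $\zeta^\alpha$ gives the equation for $\xi$.

The left side of (\ref{int}) equals
\begin{align*}
w_t+w_{xxx}-6vw_x+6w_x^2&=6(s_{12}-s_{03}+v_xw+a^2-wc)\\
&=6\,\psi^T\big[\Lambda R-R\Lambda+R(\Lambda\Omega-\Omega\Lambda)R\big]\psi_x\\
&=6\,\varphi^T(\Lambda A-A\Lambda)\varphi_1=6\,\xi\cdot(\xi_x+w\xi),
\end{align*}
where we used (\ref{lin}) and (\ref{com}). Since $\xi\cdot\xi=0$, this proves (\ref{int}).

Finally let $m=1$. The same formulas give
\be\label{eig}
\begin{aligned}
\varphi_{xx}-u\varphi&=\varphi_2-v\varphi-w\varphi_1+a\varphi
=M^{-T}(\Lambda+\Omega\Lambda A)\varphi\\
&=\Lambda\varphi+M^{-T}\Omega\,\zeta\,\xi .
\end{aligned}
\ee
The matrix $M^{-T}\Omega$ is symmetric, so $\zeta^TM^{-T}\Omega\zeta=0$. Therefore $\xi_{xx}-u\xi=\varphi^T\Lambda\zeta$, which is the formula for $K$. $\square$

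\medskip\noindent{\bf Remark:}
The $N$-supersoliton corresponds to $\tau=1$ and
$$\psi_i=e^{(k_ix-k_i^3t)/2},\qquad \lambda_i=\frac{k_i^2}{4},\qquad \Omega_{ij}=\frac{2\psi_i\psi_j}{k_i+k_j},\qquad A_{ii}=k_i .$$
For $m=1$ and $N=1,2$ this reproduces the formulas of \cite{BC}. For the Holod--Pakuliak system, only solitons with proportional fermions were found there. In (\ref{det}) the columns $\zeta^1$ and $\zeta^2$ are independent, so this restriction disappears.

\subsection{Hirota expansion for Kuper-KdV}
From now on $m=1$ and $A_{ii}=0$. For $S=\{s_1<\dots<s_n\}$ let $\zeta_S=\zeta_{s_1}\cdots\zeta_{s_n}$, and let $W_S$ be the Wronskian of $\psi_{s_1},\dots,\psi_{s_n}$. With $k=\lfloor n/2\rfloor$ define
\be\label{cS}
c_S=(-1)^{k(k+1)/2}\sum_{I\sqcup J=S,\ |J|=k}\ \frac{\per H_{IJ}}{\prod_{i\in I,\,j\in J}(\lambda_i-\lambda_j)} .
\ee
Here $\per$ is the permanent, and $H_{IJ}$ is the matrix $(1/(\lambda_i-\lambda_j))_{i\in I,j\in J}$, completed for odd $n$ by a column of ones. For odd $n$ define $d_S$ in the same way, with the column $(\lambda_i)_{i\in I}$ in place of the ones. Empty products and determinants equal $1$. For example, $c_{\{1\}}=1$ and
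$$c_{\{1,2\}}=\frac{-2}{(\lambda_1-\lambda_2)^2},\qquad
c_{\{1,2,3\}}=\frac{\prod_{j=1}^3(\lambda_1+\lambda_2+\lambda_3-3\lambda_j)}{\prod_{i<j}(\lambda_i-\lambda_j)^2}.$$

\noindent{\bf Theorem 2.} {\it Over every KdV background, the solution of Theorem 1 is}
\be\label{hir}
F=\tau\!\!\sum_{|S|\ {\rm even}}\!\!c_S\zeta_SW_S,\quad
G=\tau\!\!\sum_{|S|\ {\rm odd}}\!\!c_S\zeta_SW_S,\quad
K=\tau\!\!\sum_{|S|\ {\rm odd}}\!\!d_S\zeta_SW_S .
\ee

\noindent{\bf Proof:}
Apply the Cauchy--Binet formula to $\det(1+A\Omega+h\psi^T)$, where $h$ is a column. This gives
\begin{align*}
\det M&=\sum_{|I|=|J|}\det A_{IJ}\,\det\Omega_{IJ},\\
\psi^T\adj(M)h&=\sum_{|I|=|J|+1}\det[A_{IJ},h_I]\,\det[\Omega_{IJ},\psi_I].
\end{align*}
The second identity is linear in $h$, so it also holds for the odd columns $\zeta$ and $\Lambda\zeta$.

If $j\in I\cap J$, each term of the determinant involving $A$ contains $A_{jj}=0$ or $\zeta_j^2=0$. If $I$ and $J$ are disjoint, reordering the $\zeta$'s cancels the sign of each permutation. That determinant then equals $\zeta_{i_1}\zeta_{j_1}\zeta_{i_2}\zeta_{j_2}\cdots\per H_{IJ}$.

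By (\ref{app}) in the Appendix, the determinant involving $\Omega$ is a multiple of the Wronskian taken in the same order $i_1,j_1,i_2,j_2,\dots$. The product of the $\zeta$'s with the Wronskian does not depend on their common order. Summing over $I\sqcup J=S$ gives (\ref{hir}). $\square$

\medskip
The diagonal entries $\Omega_{ii}=\int\psi_i^2\,dx$ have dropped out. They grow linearly in $x$ for real periodic $\psi_i$, so their cancellation is what makes (\ref{hir}) suitable for the periodic problem.

\section{Finite-gap solutions}
\subsection{Theta-functional form}
We use two classical facts about KdV \cite{DMN,GH,SW}. Write $\p=\p_x$ and $L_0=\p^2-v$.

\begin{itemize}
\item[(K1)] Let $y^2=Y(\lambda)=\prod_{j=1}^{2g+1}(\lambda-e_j)$ be a nonsingular curve of genus $g\geq1$. Let $\Theta$ be its Riemann theta function and $\mathcal A$ its Abel map based at $\infty$. Let $\phi(P)=px-4p^3t+O(1/p)$, $p=\sqrt\lambda$, be the normalized Abelian integral of the second kind. There are vectors $U,V$ and a quadratic form $q(x,t)$ such that, for every $z_0\in\mathbb C^g$,
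$$\tau=e^{q}\,\Theta(z),\qquad \psi(P)=e^{\phi(P)}\frac{\Theta(z+\mathcal A(P))}{\Theta(z)},\qquad z=Ux+Vt+z_0,$$
solve the bilinear KdV equation and (\ref{lin}) at $P=(\lambda,y)$. Neither function vanishes identically in $x$ at any $t$. If $\sqrt Y=\sum_{r\le g}\gamma_r\lambda^{r+1/2}$ with $\gamma_g=1$, then $B_0=\sum_{r\le g}\gamma_rL_0^{r+1/2}$ is a skew-adjoint differential operator, and $B_0\psi(P)=y\psi(P)$.
\item[(K2)] Conversely, let $v$ solve KdV, and let $B_0=\sum_{r=0}^g\gamma_r(L_0^{r+1/2})_+$ commute with $L_0$, where the $\gamma_r$ are constants and $\gamma_g=1$. Then $B_0^2=Y(L_0)$ for a monic polynomial $Y$ with constant coefficients. If $Y$ has simple roots, $v$ is of the form (K1), with $z_0$ unique modulo periods.
\end{itemize}

Take $\psi_i=\psi(P_i)$ for points $P_i$ with distinct $\lambda_i$. The confluent form of Fay's determinant identity \cite{Fay} states that
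$$W_S=\frac{\Theta_S}{\Theta(z)},\qquad
\Theta_S=\prod_{\substack{i<j\\ i,j\in S}}\frac{E(P_i,P_j)}{E(P_i,\infty)E(\infty,P_j)}\;
e^{\sum_{i\in S}\phi(P_i)}\,\Theta\Big(z+\sum_{i\in S}\mathcal A(P_i)\Big).$$
Here $E$ is the prime form, evaluated at $\infty$ in the coordinate $1/p$ with $E(\infty,P)\sim1/p$. By Theorem 2, for all $g$ and $N$ the system (\ref{bil}) is solved by
\be\label{th}
F=e^q\!\!\sum_{|S|\ {\rm even}}\!\!c_S\zeta_S\Theta_S,\quad
G=e^q\!\!\sum_{|S|\ {\rm odd}}\!\!c_S\zeta_S\Theta_S,\quad
K=e^q\!\!\sum_{|S|\ {\rm odd}}\!\!d_S\zeta_S\Theta_S .
\ee
By Taylor extension, $e_j$ and $z_0$ may be even Grassmann numbers.

We call (\ref{th}) a {\it branch point solution} when $N=2g+1$ and $P_j=(e_j,0)$. Then $\mathcal A(P_j)$ is a half-period with some characteristic $\delta_j$, and $\Theta_S$ is a constant multiple of $\Theta[\sum_{j\in S}\delta_j](z)$. Thus each sum in (\ref{th}) runs once over the $4^g$ half-integer characteristics.

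For example, let $g=1$ and $e_1+e_2+e_3=0$. In Weierstrass notation we may take $v=2\wp(x)$, $\tau=e^{-g_2xt/2}\sigma(x)$ and $\psi_j=\sigma_j/\sigma$. Then $W_{\{1,2\}}=(e_1-e_2)\psi_3$ and $W_{\{1,2,3\}}=-\prod_{i<j}(e_i-e_j)$, so that
\begin{align*}
F&=e^{-g_2xt/2}\Big(\sigma-\frac{2\zeta_1\zeta_2\sigma_3}{e_1-e_2}-\frac{2\zeta_2\zeta_3\sigma_1}{e_2-e_3}-\frac{2\zeta_3\zeta_1\sigma_2}{e_3-e_1}\Big),\\
G&=e^{-g_2xt/2}\Big(\zeta_1\sigma_1+\zeta_2\sigma_2+\zeta_3\sigma_3+\frac{27e_1e_2e_3\,\zeta_1\zeta_2\zeta_3\,\sigma}{(e_1-e_2)(e_1-e_3)(e_2-e_3)}\Big).
\end{align*}
This is the super cnoidal wave in its rest frame.

\subsection{Completeness}
The Lax operator of Kuper-KdV is $L=\p^2-u+\xi\p^{-1}\xi$. Its coefficients are even, so the usual pseudo-differential calculus applies. The flows of the hierarchy are $L_s=[B,L]$, $\xi_s=B\xi$, where
$$B=\sum_{r=0}^g\gamma_r(L^{r+1/2})_+,\qquad \gamma_g=1,$$
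and the $\gamma_r$ are even constants. A smooth solution of Kuper-KdV on a rectangle is called {\it $g$-gap} if it is stationary for such a flow:
\be\label{st}
[B,L]=0,\qquad B\xi=0 .
\ee
Its body then satisfies the hypothesis of (K2). The resulting curve $y^2=Y(\lambda)$ is called its spectral curve.

\medskip\noindent{\bf Theorem 3.} {\it For every $g\ge1$, the $g$-gap solutions of Kuper-KdV with nonsingular spectral curve are exactly the branch point solutions of genus $g$. Once the data of (K1) are fixed for the body, the $3g+1$ even parameters $e_j,z_0$ and the $2g+1$ odd parameters $\zeta_j$ are uniquely determined by $(u,\xi)$ and the $\gamma_r$. Moreover $B^2=\prod_j(L-e_j)$.}

\medskip\noindent{\bf Proof:}
Steps 1 and 2 show that branch point solutions satisfy (\ref{st}). Steps 3 and 4 prove the converse.

{\it Step 1: $L$ is conjugate to $L_0$.} Keep the notation of Theorem 1 and put
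$$\chi=A\varphi,\qquad \nu=M^{-1}\zeta,\qquad T=1-\chi^T\p^{-1}\psi .$$
We use $\p^{-1}f_x\p^{-1}=f\p^{-1}-\p^{-1}f$ and $\psi-\Omega\chi=\varphi$. They give
\be\label{Tp}
T\psi^T\p^{-1}=\varphi^T\p^{-1}+\chi^T\p^{-1}\Omega .
\ee
Since $A$ is constant and symmetric, it follows that $T^{-1}=1+\psi^T\p^{-1}\chi$.

From $\psi\circ L_0=\p\circ(\psi\p-\psi_x)+\Lambda\psi$ we obtain
$$TL_0=L_0-w\p+a-\chi^T\Lambda\p^{-1}\psi .$$
Equations (\ref{eig}) and (\ref{com}) give $\chi_{xx}-u\chi=\Lambda\chi-\nu\xi$. Together with $\chi_x^T\psi=w_x-a$ this yields
$$(\p^2-u)T=L_0-w\p+a-\chi^T\Lambda\p^{-1}\psi+\nu^T\xi\,\p^{-1}\psi .$$
Finally, $\nu_x=-\chi\xi$ and $\nu^T\psi=\xi$ imply $\xi\p^{-1}\xi\,T=\xi\nu^T\p^{-1}\psi$. Since $\nu$ and $\xi$ anticommute, adding the last two identities gives $LT=TL_0$.

{\it Step 2: $\widetilde B=TB_0T^{-1}$ is differential and annihilates $\xi$.} At the branch points $B_0\psi_i=0$, and hence $B_0^*\psi_i=0$. So $\psi_i\circ B_0=\p\circ Q_i$ for a differential operator $Q_i$. Put $Z_{ij}=Q_i(\psi_j)$. From $[B_0,L_0]=0$ we get
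$$Q_i\circ(L_0-e_i)=(\psi_i\p-\psi_{i,x})\circ B_0 .$$
Applying this to $\psi_j$ gives $(e_j-e_i)Z_{ij}=0$, so $Z$ is diagonal. For each fixed $j$ we have $A_{ij}A_{jl}=0$ and $A_{ij}\zeta_j=0$, because $\zeta_j^2=0$. Therefore
\be\label{nil}
AZA=0,\qquad AZ\zeta=0 .
\ee
The operator $TB_0=B_0-\sum_i\chi_iQ_i$ is differential, and it maps the row $\psi^T$ to $-\varphi^TAZ$. The negative part of $\widetilde B=TB_0(1+\psi^T\p^{-1}\chi)$ is therefore $-\varphi^TAZA\,\p^{-1}\varphi=0$.

By Step 1, $\widetilde B=\sum_{r\le g}\gamma_rL^{r+1/2}$. Being differential, it equals $B$. Thus $[B,L]=0$ and $B^2=Y(L)$.

Next multiply (\ref{Tp}) on the left by $B$ and compare the coefficients of $\p^{-1}$. This gives $-\varphi^TAZ=(B\varphi)^TM$. By (\ref{nil}), $AZM^{-1}=AZ$, and so $B\xi=-\varphi^TAZ\zeta=0$.

{\it Step 3: a $g$-gap solution is determined by the $\gamma_r$ and by the value of
$$X=(\p^iu,\p^i\xi)_{0\le i\le 2g}$$
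at one point.} Give $\p,u,\xi$ the weights $1,2,3/2$. The coefficient of $\p^0$ in $[B,L]$ is an even differential polynomial with terms of weight at most $2g+3$. As for KdV, it contains $\p^{2g+1}u$ with a nonzero numerical coefficient. Counting weights shows that all its other terms depend only on $X$. In the same way, $B\xi-\p^{2g+1}\xi$ is a polynomial in $X$.

So (\ref{st}) gives a polynomial system of ordinary differential equations for $X$ in $x$. Eliminating the higher derivatives from (\ref{kk}) and its $x$-derivatives gives such a system in $t$. Uniqueness for ordinary differential equations proves the claim.

{\it Step 4: every value of $X$ is attained.} Let $(u,\xi)$ be $g$-gap with nonsingular spectral curve, and fix a point $(x_0,t_0)$ of the rectangle. By (K2), $u^{[0]}$ has the form (K1) with parameters $(e^{[0]},z_0^{[0]})$. Its theta function does not vanish on the rectangle, since $u^{[0]}$ is smooth. Near these parameters consider the holomorphic map
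\be\label{map}
(e,z_0)\mapsto(\gamma_0,\dots,\gamma_{g-1},v_0,\dots,v_{2g}),\qquad v_i=\p^iv(x_0,t_0).
\ee
By Step 3 with $\xi=0$, the image determines $v$ and $B_0$. By (K2) it then determines $Y$, and $z_0$ modulo periods. So (\ref{map}) is locally injective. Both sides have dimension $3g+1$, and hence it is locally biholomorphic.

By Taylor extension we may therefore use $(\gamma_r,v_i)$ as the even parameters of a branch point solution. Give the $\gamma_r$ their values in (\ref{st}). By (\ref{hir}), matching $X$ at $(x_0,t_0)$ means solving
$$\p^iu=v_i+O(\zeta^2),\qquad \p^i\xi=\sum_{j=1}^{2g+1}\zeta_j\,\p^i\psi_j+O(\zeta^3),\qquad 0\le i\le 2g,$$
where all coefficients are analytic in the even parameters. In Grassmann degree $d$, these equations express $v_i^{[d]}$ (for even $d$) or $\sum_j\zeta_j^{[d]}\p^i\psi_j^{[0]}$ (for odd $d$) through the data and the unknowns of lower degree.

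The $\psi_j^{[0]}$ are nonzero eigenfunctions with distinct eigenvalues. So they are $2g+1$ independent solutions of the equation $B_0^{[0]}\psi=0$, which is monic of order $2g+1$. Their Wronskian matrix is therefore invertible, and induction on $d$ gives a unique solution $(v_i,\zeta_j)$. By Steps 2 and 3, the corresponding branch point solution coincides with $(u,\xi)$. $\square$

\section{The periodic problem}
We now take a real Grassmann algebra and impose
\be\label{per}
u(x+1,t)=u(x,t),\qquad \xi(x+1,t)=\pm\,\xi(x,t),
\ee
with either sign fixed (the Ramond and Neveu--Schwarz sectors). We use the following facts about real periodic KdV \cite{KP,DMN}.

\begin{itemize}
\item[(P1)] Smooth data give a unique global smooth solution. It depends continuously on the data in $C^\infty$ on bounded time intervals.
\item[(P2)] The mean and the Birkhoff coordinates $(x_n,y_n)_{n\ge1}$ define a map $\Phi$ which, for every integer $s\geq0$, is an analytic diffeomorphism of $H^s(\mathbb R/\mathbb Z)$ onto the product of $\mathbb R$ with a polynomially weighted $\ell^2$ space. The $n$th gap of $L_0$ is closed exactly when $x_n=y_n=0$.
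\item[(P3)] A potential with exactly $g$ open gaps generates a solution of the form (K1). The $e_j$ are its simple periodic and antiperiodic eigenvalues, with eigenfunctions $\psi(P_j)$.
\end{itemize}

\noindent{\bf Theorem 4.} {\it Every real smooth solution of Kuper-KdV on $\mathbb R\times[-t_1,t_1]$ satisfying (\ref{per}) is a limit, uniformly with all derivatives, of branch point solutions which are real, smooth on $\mathbb R^2$, and satisfy (\ref{per}).}

\medskip\noindent{\bf Proof:}
{\it Step 1: it suffices to approximate the initial data in $C^\infty$.} The body is covered by (P1). Any other Grassmann component $f$ of $u$ or $\xi$ obeys one of the linear equations
$$f_t+f_{xxx}-6(u^{[0]}f)_x=h,\qquad f_t+4f_{xxx}-6u^{[0]}f_x-3u^{[0]}_xf=h,$$
where $h$ is a differential polynomial in components of lower degree. Integration by parts over $\mathbb R/2\mathbb Z$ gives
$$\Big|\frac{d}{dt}\|f\|_{H^s}^2\Big|\le C\big(\|f\|_{H^s}^2+\|h\|_{H^s}^2\big),$$
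with $C$ controlled by finitely many derivatives of $u^{[0]}$.

Apply this estimate and Gronwall's lemma to the difference of two solutions, by induction on the degree. It shows that convergence of the data in $C^\infty$ implies convergence of all $x$-derivatives, uniformly for $|t|\le t_1$. The $t$-derivatives follow from (\ref{kk}).

{\it Step 2: approximation by finitely many fermionic modes.} We work at $t=0$. By (P2), choose a smooth $v^{[0]}$ as close to $u^{[0]}$ as we wish, with all gaps open. Its eigenvalues for the boundary condition (\ref{per}) on $\xi$ are simple. The real normalized eigenfunctions $\psi_j^{[0]}$ span a dense subspace of the smooth functions with that boundary condition, because eigenfunction expansions converge in the graph norm of every power of $L_0$.

Simple eigenvalues and their normalized eigenfunctions depend analytically on the potential. So $\lambda_j(v)$ and $\psi_j(v)$ are defined for every smooth periodic even $v$ with this body. Given finitely many nonzero $\zeta_j$, the quotients $F/\tau$ and $G/\tau$ in (\ref{hir}) define
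$$\tilde u=v-2\big(\log (F/\tau)\big)_{xx},\qquad \tilde\xi=G/F .$$
These functions are smooth, since $F/\tau$ has body $1$. They satisfy (\ref{per}), since $W_S(x+1)=(\pm1)^{|S|}W_S(x)$. In degree $d$,
$$\tilde u^{[d]}=v^{[d]}+\dots,\qquad \tilde\xi^{[d]}=\sum_j\zeta_j^{[d]}\psi_j^{[0]}+\dots,$$
where the dots depend only on parts of $v$ and $\zeta$ of lower degree.

For $d=1,2,\dots$ in turn, we make the following choices. If $d$ is even, choose $v^{[d]}$ so that $\tilde u^{[d]}=u^{[d]}$. If $d$ is odd, choose finitely many $\zeta_j^{[d]}$ so that $\tilde\xi^{[d]}$ is as close to $\xi^{[d]}$ as we wish. No choice affects a lower degree. The process stops, because the algebra is finitely generated.

{\it Step 3: closing the distant gaps.} Fix these $v$ and $\zeta$. Let $\Pi_g$ set the Birkhoff coordinates with $n>g$ to zero, and define $v_{(g)}=\Phi^{-1}\Pi_g\Phi(v)$ by Taylor extension. We have $\Pi_g\Phi(v)\to\Phi(v)$ in each Grassmann component, and all derivatives of $\Phi^{-1}$ are continuous. Hence $v_{(g)}\to v$ in every $H^s$.

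For large $g$, the finitely many eigenvalues in use remain simple. They converge together with their eigenfunctions. So the data built from $(v_{(g)},\zeta)$ converge to $(\tilde u,\tilde\xi)$ in $C^\infty$.

It remains to identify these data. Near $v^{[0]}$, the map $\Phi^{-1}\Pi_g\Phi$ takes values in the potentials with exactly $g$ open gaps, to which (P3) applies. Their parameters $e_j$ are simple eigenvalues and so vary analytically. So does $z_0$, because (\ref{map}) is locally biholomorphic. The eigenfunctions in use are constant multiples of some of the $\psi(P_j)$, and the constants are nonzero and analytic. Under KdV and (\ref{lin}), the potential and these eigenfunctions stay real and smooth and keep their periodicity for all $t$.

All these properties pass to the Taylor extension. Absorb the constants into the $\zeta_j$, and put $\zeta_j=0$ at the remaining branch points. The data built from $(v_{(g)},\zeta)$ are then the initial values of a branch point solution with the required properties. Step 1 completes the proof. $\square$

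\medskip\noindent{\bf Remark:}
Theorem 3 does not cover singular spectral curves. Theorems 2--4 use $m=1$, through the cancellation of $\Omega_{ii}$ and through (\ref{nil}). For the Holod--Pakuliak system Theorem 1 still gives solutions over every finite-gap background, but we do not claim that they are complete.

\appendix
\section{Minors of $\Omega$ as Wronskians}
Let $I=\{i_1<i_2<\dots\}$ and $J=\{j_1<\dots<j_k\}$ be disjoint. Put $\mathcal D=\det\Omega_{IJ}$ if $|I|=k$, and $\mathcal D=\det[\Omega_{IJ},\psi_I]$ if $|I|=k+1$. Then the following identity of Cauchy type holds:
\be\label{app}
\mathcal D=(-1)^{k(k+1)/2}\,\frac{W(\psi_{i_1},\psi_{j_1},\psi_{i_2},\psi_{j_2},\dots)}{\prod_{i\in I,\,j\in J}(\lambda_i-\lambda_j)} .
\ee

\noindent{\bf Proof:}
By (\ref{lin}) and row operations, the rows of the Wronskian may be replaced by $\psi,\psi_x,\lambda\psi,\lambda\psi_x,\dots$. Both sides are then linear in each pair $(\psi_l,\psi_{l,x})$, with coefficients rational in the $\lambda$'s. So it is enough to take generic complex $\lambda$'s and to check the identity on the bases $(1,\pm\sqrt{\lambda_l})$.

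Write these vectors as $(1,p_r)$ for $l=i_r$ and $(1,q_s)$ for $l=j_s$. Then $\Omega_{i_rj_s}=1/(p_r+q_s)$. Let $\Delta(p)=\prod_{r<s}(p_s-p_r)$. Cauchy's determinant gives
$$\mathcal D=\frac{\Delta(p)\Delta(q)}{\prod_{r,s}(p_r+q_s)} .$$
In the bordered case this follows by multiplying the last column by $q_{k+1}$ and letting $q_{k+1}\to\infty$. The Wronskian is the Vandermonde determinant of $p_1,q_1,p_2,q_2,\dots$, which equals
$$(-1)^{k(k+1)/2}\Delta(p)\Delta(q)\prod_{r,s}(p_r-q_s).$$
Since $\lambda_{i_r}-\lambda_{j_s}=p_r^2-q_s^2$, this proves (\ref{app}). $\square$

\end{document}
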